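\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SLE}{\mathrm{SLE}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\textbf{The Loop-Erasure of RBM in a Wedge}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be reflected Brownian motion (RBM) in a wedge, started from the vertex, with reflection angles $-\pi/2<\theta_1,\theta_2<\pi/2$. We prove that $Z$ has a loop-erasure which is an $\SLE_2(\underline\rho)$ curve, with weights $\rho_j=2\theta_j/\pi-1$ on the two sides of the vertex. This curve is the scaling limit of loop-erased random walk for every sequence of planar Markov chains converging to $Z$. Neither reversibility nor the semimartingale property is needed. The result covers the partially homogeneous, zero-drift planar walks in the quarter plane, and it holds in any Jordan domain with a piecewise constant reflection angle. We also find the joint scaling limit of the branches of the associated oriented spanning tree. Each boundary branch has the law of a flow line of a Gaussian free field whose boundary value is $\sqrt2$ times the reflection angle.
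\end{abstract}

\section{Introduction and Main Results}

Fix $0<\xi<2\pi$ and let $S=\{re^{i\vartheta}:r\ge0,\ 0\le\vartheta\le\xi\}$, with edges $\partial S_1=\{\vartheta=0\}$ and $\partial S_2=\{\vartheta=\xi\}$. RBM in $S$ is a continuous process $Z$ which moves as a planar Brownian motion off the edges and is pushed back in a fixed direction from each of them. On $\partial S_j$ this direction makes an angle $\theta_j\in(-\pi/2,\pi/2)$ with the inner normal, counted as positive when it leans toward the vertex. Put $\alpha=(\theta_1+\theta_2)/\xi$. Varadhan and Williams \cite{VW} constructed $Z$ for $\alpha<2$ as the unique solution of a submartingale problem, and showed that it hits the vertex exactly when $\alpha>0$. Williams \cite{W85} proved that $Z$ is not a semimartingale when $1\le\alpha<2$. For $1<\alpha<2$, Lakner, Reed and Zwart \cite{LRZ} split its path into a Brownian motion and a zero energy term whose variation index is $\alpha$.

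Here we split the path in a different way, into a simple curve and the loops attached to it, and we find the law of the simple curve for all values of the parameters. The question does not involve time and is conformally invariant, so we pose it in a general domain. Curves are taken up to increasing reparametrization. The distance between two curves is the infimum of the uniform distance over their parametrizations.

\begin{definition}\label{def:domain}
A reflecting domain $(D,A,\theta)$ consists of a bounded Jordan domain $D$, a closed non-degenerate arc $A\subsetneq\partial D$, and a step function $\theta:O\to(-\pi/2,\pi/2)$ with finitely many jumps, where $O=\partial D\setminus A$.
\end{definition}

Let $\phi$ map $D$ conformally onto the upper half-plane $\HH$ so that $\phi(O)=(a_-,a_+)$ is bounded, and write $\theta$ also for $\theta\circ\phi^{-1}$. Consider Brownian motion in $\HH$, reflected in the direction $ie^{i\theta(x)}$ at $x\in(a_-,a_+)$ and stopped on the rest of $\R$. Near a jump point $x$, it is defined to be the process of \cite{VW} with $\xi=\pi$ and parameter
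\[
\alpha_x=\frac{\theta(x+)-\theta(x-)}{\pi}\in(-1,1).
\]
Its image under $\phi^{-1}$ is a random curve $Z$, which we call RBM in $(D,A,\theta)$. The basic example is the sector
\begin{equation}\label{eq:sector}
D=\operatorname{int}(S)\cap\{|z|<1\},\quad A=S\cap\{|z|=1\},\quad \theta=\theta_1\text{ on }\partial S_1,\quad\theta=-\theta_2\text{ on }\partial S_2 .
\end{equation}
For $\alpha<2$ this gives the Varadhan--Williams process stopped at radius one. For $\alpha\ge2$ the curve still exists, although it cannot be run at Brownian speed.

\begin{definition}\label{def:approx}
For each $n$, let $G_n$ be a finite graph drawn in $\mathbb C$ without crossings, with maximal edge diameter tending to $0$. Let $X^n$ be a Markov chain moving along its edges and stopped on a set of vertices $A_n$, which it reaches a.s.\ from every vertex. We call this sequence a planar approximation of $(D,A,\theta)$ if the following hold.
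\begin{enumerate}
\item Each point of $O$ has a neighborhood $N$ such that $G_n\cap N\subset\overline D$ for all large $n$.
\item Each $x\in D\cup O$ is a limit of vertices $x_n$, and for every such sequence, $X^n$ started from $x_n$ converges in law, as a curve, to $Z$ started from $x$.
\end{enumerate}
\end{definition}

\noindent The chains need not be reversible, and an edge may be usable in one direction only.

\subsection{Loop-Erasure Result}

Let $\gamma^n$ be the path obtained from $X^n$ by erasing loops in the order in which they are formed. In the continuum we follow Zhan \cite{Z11}. A simple curve $\eta$ with the same endpoints as $Z$ is a \emph{loop-erasure} of $Z$ if, for every $t$, the last point of $\eta[0,t]$ visited by $Z$ is $\eta(t)$.

We recall the definition of $\SLE_2(\underline\rho)$. Take finitely many force points $y\in\R$, with $0-$ and $0+$ regarded as distinct, and weights $\rho_y$. Let $B$ be a standard Brownian motion, and consider continuous adapted processes satisfying
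\begin{equation}\label{eq:sle}
W_t=\sqrt2B_t+\int_0^t\sum_y\frac{\rho_y}{W_s-V^y_s}\,ds,\qquad V^y_t=y+\int_0^t\frac{2\,ds}{V^y_s-W_s}.
\end{equation}
Each $V^y$ is required to stay weakly on its initial side of $W$, and to differ from $W$ at almost every time. Miller and Sheffield \cite[Definition 2.1, Theorem 2.2]{MS} proved that these conditions determine the law of $W$ up to the \emph{continuation threshold}. This is the first time at which the force points colliding with $W$ from one side have total weight at most $-2$. The curve driven by $W$ through the Loewner equation $\partial_tg_t=2/(g_t-W_t)$ is $\SLE_2(\underline\rho)$.

Fix $o\in O$ and choose $\phi$ with $\phi(o)=0$. Set
\begin{equation}\label{eq:weights}
\bar\rho(x)=\begin{cases}-1+\dfrac2\pi\,\operatorname{sgn}(x)\,\theta(x),&x\in(a_-,a_+)\setminus\{0\},\\[4pt]-2,&x\notin(a_-,a_+).\end{cases}
\end{equation}
Place force points at $0\pm$, at $a_\pm$ and at the jumps of $\theta$. Choose their weights so that $\bar\rho(x)$ is the total weight between $0$ and $x$, on the side of $x$.

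\begin{theorem}\label{thm:main}
Take any planar approximation of a reflecting domain $(D,A,\theta)$, started from vertices $o_n\to o\in O$. Then $\gamma^n$ converges in law to a simple curve $\eta$, and $\phi(\eta)$ is $\SLE_2(\underline\rho)$ with the weights \eqref{eq:weights}, stopped on hitting $\phi(A)$. In every subsequential limit $(Z,\eta)$ of the tight sequence $(X^n,\gamma^n)$, the curve $\eta$ is a.s.\ a loop-erasure of $Z$.
\end{theorem}

With an absorbing boundary, convergence of loop-erased walk to $\SLE_2$ was predicted by Schramm \cite{S} and proved by Lawler, Schramm and Werner \cite{LSW}. Yadin and Yehudayoff \cite{YY} extended it to planar graphs satisfying an invariance principle. Zhan treated finitely connected domains \cite{Z08} and constructed a loop-erasure of Brownian motion \cite{Z11}. The closest result to ours is that of Han, Liu and Wu \cite{HLW}, who obtained $\SLE_2(-1,-1;-1,-1)$ for a branch of the uniform spanning tree on the square lattice; see also \cite{LW}. This corresponds to normal reflection, $\theta\equiv0$. We know of no earlier result for the loop-erasure under oblique reflection. The known links between oblique reflection and SLE in \cite{Du,LSW03} concern the outer boundary of the path, for which the parameters are $8/3$ and $6$.

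\subsection{Quarter Plane Walk Result}

Consider an irreducible Markov chain on $\mathbb Z_+^2$ with steps in $\{-1,0,1\}^2$, whose step law depends only on which coordinates vanish. We call it a \emph{planar quadrant walk} if
\begin{enumerate}
\item all diagonal steps that it uses are parallel to one another,
\item the interior step has mean zero and a non-singular covariance matrix,
\item on each half-axis, the mean step has a positive component away from that axis.
\end{enumerate}
The jump chains of critically loaded two-station Jackson networks and of coupled processors are examples. Let $T$ be the orientation preserving linear map which makes the interior covariance the identity and preserves the positive real axis. It sends the quadrant to a wedge $S$, and the two boundary mean steps to directions with angles $\theta_1,\theta_2$. Every pair of angles occurs, even with simple random walk in the interior.

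\begin{theorem}\label{thm:quadrant}
Apply $n^{-1}T$ to a planar quadrant walk and stop it on leaving the unit disc. For every value of $\alpha$, this is a planar approximation of the sector \eqref{eq:sector}. If the walk starts from the origin, its loop-erasure converges in law. Under $z\mapsto2z^{\pi/\xi}/(1+z^{2\pi/\xi})$, the limit becomes $\SLE_2(\underline\rho)$ with force points $(-1,0-,0+,1)$ and weights
\[
(-2-\rho_2,\ \rho_2,\ \rho_1,\ -2-\rho_1),\qquad\text{where }\rho_j=\frac{2\theta_j}{\pi}-1 .
\]
\end{theorem}

Magnifying this curve at the vertex sends the two outer force points to infinity. By Girsanov's theorem, what remains is chordal $\SLE_2(\rho_2;\rho_1)$. So every such process with $\rho_1,\rho_2\in(-2,0)$ comes from a nearest neighbor walk.

Standard properties of SLE now describe the path. The gap between $W$ and the force point next to it on side $j$ behaves locally as a Bessel process of dimension $2+2\theta_j/\pi$. Hence $\eta$ returns to $\partial S_j$ exactly when $\theta_j<0$. Inside the wedge $\eta$ has dimension $5/4$ \cite{Be}. In contrast with the decomposition in \cite{LRZ}, the law of the erased path undergoes no transition at $\alpha=1$ or $\alpha=2$.

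\subsection{Spanning Tree Result}

Let each vertex outside $A_n$ choose an outgoing edge independently, according to the transition probabilities, and condition on the absence of cycles. The result is the \emph{oriented spanning tree} rooted at $A_n$. The branch of a vertex is its path to $A_n$. By Wilson's theorem \cite{Wi}, the branches may be sampled in any order, each by erasing the loops of the chain stopped on $A_n$ and on the branches already drawn.

Let $o^1,o^2,\dots$ be distinct points, dense in $O$, with $\theta$ continuous at $o^j$ for $j\ge2$. Let $z^1,\dots,z^m$ be distinct points of $D$. The discrete branch from one of these points means the branch from any sequence of vertices converging to it.

\begin{theorem}\label{thm:tree}
Take a planar approximation of $(D,A,\theta)$.
\begin{enumerate}
\item The branches from $o^1,\dots,o^k$ converge jointly in law to curves $\eta^1,\dots,\eta^k$. Given the first $j-1$ curves, let $O'$ be the component of $o^j$ in their complement in $O$, and let $U$ be the adjacent component of their complement in $D$. Then $\eta^j$ is the curve of Theorem \ref{thm:main} in $(U,\partial U\setminus O',\theta)$, continued along the earlier branch that it meets, if any.

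\item Suppose also that on each compact subset of $D$, for large $n$, the transitions are those of a fixed planar quadrant walk in its interior, mapped by $n^{-1}T$. Then, for each $l$, the branches from $o^1,\dots,o^l,z^1,\dots,z^m$ converge jointly in law.

Their limit law is the limit as $k\to\infty$ of the following construction. Draw $\eta^1,\dots,\eta^k$. For $i=1,\dots,m$ in turn, take the component of $z^i$ in the part of $D$ not yet drawn. Run in it a radial $\SLE_2$ to $z^i$ from a point chosen by harmonic measure from $z^i$. Reverse this curve, and continue it along the earlier branch that it meets, if any.
\end{enumerate}
\end{theorem}

The weights \eqref{eq:weights} have a simple meaning in imaginary geometry. By \cite[Theorem 1.1]{MS}, $\SLE_2(\underline\rho)$ is the flow line from $0$ of a Gaussian free field on $\HH$ with boundary values $(\pi/\sqrt2)\operatorname{sgn}(x)(1+\bar\rho(x))$. Here these values are
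\[
\pi/\sqrt2\ \text{ on }(-\infty,a_-),\qquad \sqrt2\,\theta\ \text{ on }(a_-,a_+),\qquad-\pi/\sqrt2\ \text{ on }(a_+,\infty).
\]
They do not depend on the starting point. Thus each boundary branch has the law of a flow line for the same boundary data, and these data are the reflection angle multiplied by $\sqrt2$.

We do not treat general measurable $\theta$, and we do not address whether $\eta$ is determined by $Z$.

\subsection{Organization of the Remainder of the Paper}

Section \ref{sec:boundary} collects what we need about $Z$ near the boundary. Section \ref{sec:simple} shows that limits of $\gamma^n$ are loop-erasures of $Z$. Sections \ref{sec:main}, \ref{sec:quadrant} and \ref{sec:tree} prove the three theorems in order. The main step is to read off the Loewner equation of $\eta$ from the conditional law of its endpoint. We do this only while the tip is inside the domain, and treat boundary contacts afterwards in the continuum. For this reason no quantitative estimate for the chain near the reflecting boundary is needed.

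\section{Results Related to the Boundary Behavior of $Z$}\label{sec:boundary}

Oblique reflection is conformally invariant up to a time change; see \cite{BCMR}. This remains true at a corner. Indeed, $\im\phi(Z)$ is non-negative, continuous, and a local martingale off its zero set. It is therefore a local submartingale, so the new clock is finite. Moreover, $\phi$ preserves both the test functions of the submartingale problem and the requirement that no time be spent at the corner. We use $\phi$ freely to identify $D$ with $\HH$, and call a subset of $O$ \emph{null} if its image has Lebesgue measure zero.

Whenever $\im Z=1$, the next boundary point hit is in $A$ with probability bounded below. So $Z$ reaches $A$ a.s. By \cite[Theorem 2.2]{VW}, a point $x$ with $\alpha_x\le0$ is a.s.\ not hit from elsewhere. This applies to continuity points of $\theta$, and also to $a_\pm$, on extending $\theta$ by constants. By Fubini's theorem,
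\begin{equation}\label{eq:null}
\text{the trace of $Z$ meets $O$ in a null set, a.s.}
\end{equation}

\begin{lemma}\label{lem:ito}
Let $\Omega$ be relatively open in $\HH\cup O$. Let $F$ be continuous on $\Omega$ and analytic near each point of $\Omega$ other than the jumps of $\theta$. Suppose that $ie^{i\theta}F'$ is real on $\Omega\cap O$ off the jumps, and that $|F'(z)|\le C|z-x|^{\alpha_x}$ near each jump $x\in\Omega$. Then $\im F(Z)$ is a local martingale until $Z$ leaves $\Omega$.
\end{lemma}

\begin{proof}
Away from the jumps, this is It\^o's formula. Let $u=\im F$, let $\tau$ be the exit time of a small half-disc about a jump $x$, and put $m(z)=E^z[u(Z_\tau)]-u(z)$. Optional stopping gives
\[
m(z)=P^z(Z\text{ hits $x$ before }\tau)\,m(x).
\]
Now start from $x$. Let $p_\delta$ be the probability that $Z$, after reaching distance $\delta$ from $x$, does not return to $x$ before $\tau$. The strong Markov property gives
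\[
p_\delta|m(x)|\le\sup_{|z-x|=\delta}|u(z)-u(x)|\le C'\delta^{1+\alpha_x}.
\]
If $\alpha_x\le0$, then $p_\delta=1$. If $\alpha_x>0$, consider $|z-x|^{\alpha_x}\cos(\alpha_x\arg(z-x)-\theta(x+))$. This function is comparable to $|z-x|^{\alpha_x}$ and gives a local martingale until $x$ is hit, so $p_\delta\ge c\delta^{\alpha_x}$. In both cases, letting $\delta\to0$ yields $m(x)=0$. Hence $m\equiv0$, and $u(Z_{t\wedge\tau})$ is a martingale.
\end{proof}

The next lemma turns intersections in the limit into intersections in the graph. When comparing curves, we parametrize $Z$ by $[0,1]$ so that it is in $A$ only at time $1$.

\begin{lemma}\label{lem:hit}
Let $K$ be a non-constant curve in $\overline D$ with $K\cap O$ null, and start $Z$ from any point of $D\cup O$. Almost every path of $Z$ has the following property. Suppose that $Z$ first meets $K$ at a time $\tau<1$, and that $K_n,\omega_n$ are paths in $G_n$ with $K_n\to K$ and $\omega_n\to Z$ uniformly. Then $\omega_n$ visits a vertex of $K_n$ for all large $n$, and the first such time tends to $\tau$.
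\end{lemma}

\begin{proof}
Meeting times cannot accumulate before $\tau$. Two intersecting paths of a plane graph share a vertex. So it is enough to show that $\omega_n[\tau,\tau+\varepsilon]$ intersects $K_n$, for each $\varepsilon>0$ and large $n$. Let $y=Z(\tau)$.

Suppose that $y\in D$. By scaling and Blumenthal's law, immediately after $\tau$ the path makes arbitrarily small loops around $y$ which persist under small uniform perturbations. The path $K_n$ has points both inside and outside such a loop, which proves the claim.

Suppose that $y\in O$. For the half-plane process started from $y$, consider the following event: two excursions from the boundary end at times $d<d'<t$, on opposite sides of $y$, and $y\notin Z[d,d']$. Its probability is positive and, by scaling \cite[Lemma 2.1]{W87}, independent of $t$. By Blumenthal's law it equals one. Each excursion endpoint is the first boundary point hit after a rational time at which $Z\in\HH$. As $K\cap O$ is null, a.s.\ no such endpoint is in $K$.

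Take a closed half-disc $N$ about $y$ which does not contain $K$ and near which Condition 1 of Definition \ref{def:approx} holds. Choose $d,d'$ as above so that $Z[d,d']$ is well inside $N$. Join the ends of $\omega_n[d,d']$ to $Z(d)$ and $Z(d')$ by short segments. For large $n$ these segments miss $K_n$, and the resulting path separates a fixed neighborhood of $y$ from the semicircle within $N$. Since $K_n$ connects these two sets, it meets $\omega_n[d,d']$.
\end{proof}

\section{Identification of the Limit as a Loop-Erasure}\label{sec:simple}

The proof below is a qualitative version of Schramm's argument excluding quasi-loops \cite{S}.

\begin{proposition}\label{prop:simple}
Start $X^n$ from $x_n\to x\in D\cup O$. The pairs $(X^n,\gamma^n)$ are tight. In each subsequential limit $(Z,\eta)$, the curve $\eta$ is a.s.\ simple, meets $A$ only at its endpoint, and is a loop-erasure of $Z$. In particular, $\eta\cap O$ is null.
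\end{proposition}

\begin{proof}
The vertices of $\gamma^n$ occur in the order of their last visits by $X^n$. If $X^n$ can be cut into $M$ pieces of diameter at most $\varepsilon$, then $\gamma^n$ can be cut into $M$ pieces of diameter at most $\varepsilon+o(1)$. Tightness follows from the compactness criterion of \cite{AB}. The same applies to subpaths of $X^n$, their loop-erasures, and subpaths of these.

For $\iota=(j,l,l')\in\mathbb N^3$, let $\sigma$ be the $l$th of the successive times at which $X^n$ has moved a distance $2^{-j}$. Let $Y^n_\iota$ be the part of $X^n$ after $\sigma$. Let $K^n_\iota$ be the loop-erasure of $X^n[0,\sigma]$, cut at its own $l'$th successive displacement of size $2^{-j}$. A time that does not occur is replaced by the final time. Passing to a further subsequence and using Skorokhod's representation, assume that $X^n,\gamma^n,K^n_\iota,Y^n_\iota$ converge a.s.\ to $Z,\eta,K_\iota,Y_\iota$, for all $\iota$.

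On the event that $Y_\iota$ starts outside $A$, its conditional law given its starting point and $K_\iota$ is that of RBM. This follows from the Markov property and Condition 2 of Definition \ref{def:approx}. Also $K_\iota\cap O$ is null, by \eqref{eq:null}. So Lemma \ref{lem:hit} shows that a.s., for every $\iota$ with $K_\iota$ non-constant,
\begin{equation}\label{eq:star}
(K_\iota\cap Y_\iota)\setminus A\ne\emptyset\quad\Longrightarrow\quad K^n_\iota\cap Y^n_\iota\neq\emptyset\ \text{ for all large }n .
\end{equation}

Parametrize so that $X^n\to Z$ and $\gamma^n\to\eta$ uniformly on $[0,1]$, with $\eta$ constant on no interval. For $t\in[0,1]$, let $t_n$ be the time of the last visit of $X^n$ to $\gamma^n(t)$, rounded to a vertex. Let $t^*$ be a limit point of $t_n$, so that $Z(t^*)=\eta(t)$ and $\eta[t,1]\subset Z[t^*,1]$. If $\eta(t)\in A$, then $t^*=1$, and hence $t=1$. We claim that
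\begin{equation}\label{eq:claim}
s<t,\quad\eta(s)\ne\eta(t)\quad\Longrightarrow\quad\eta(s)\notin Z[t^*,1].
\end{equation}
Suppose instead that $\eta(s)=Z(v)$ with $v>t^*$. Choose $j$ with $3\cdot2^{-j}<|\eta(s)-\eta(t)|$. For large $n$ in the relevant subsequence, $X^n$ has a displacement time in $(t_n,v)$ and $\gamma^n$ has one in $(s,t)$. Their indices are bounded in $n$. After $t_n$ the walk never returns to $\gamma^n[0,t]$, so this path is an initial segment of each later loop-erasure. Hence, for one fixed $\iota$ and infinitely many $n$,
\[
\gamma^n[0,s]\subset K^n_\iota\subset\gamma^n[0,t],\qquad X^n(v)\in Y^n_\iota,\qquad K^n_\iota\cap Y^n_\iota=\emptyset .
\]
This contradicts \eqref{eq:star} and proves \eqref{eq:claim}.

If $\eta(s)=\eta(s')$ with $s<s'$, then \eqref{eq:claim} fails for any $t\in(s,s')$ with $\eta(t)\ne\eta(s)$. So $\eta$ is simple. Now \eqref{eq:claim} says that $Z[t^*,1]$ meets $\eta[0,t]$ only at $\eta(t)$, which is the loop-erasure property.
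\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\eta$ be a subsequential limit of $\gamma^n$, viewed in $\overline\HH$. It is simple, meets $\R$ in a null set, and ends on first reaching $A$. Thus its future always lies in the closure of the unbounded component $H_t$ of $\HH\setminus\eta[0,t]$, and it never runs along $\R$ or its own past. By \cite[Proposition 6.12]{MS}, it can be parametrized by $[0,\zeta]$ so that the normalized conformal maps $g_t:H_t\to\HH$ solve the Loewner equation with a continuous driving function $W$. By \cite[Lemma 2.5]{MS}, the set
\[
\Lambda=\{t<\zeta:\eta(t)\in\R\}
\]
has Lebesgue measure zero. Let $(\mathcal F_t)$ be the usual augmentation of the filtration of $\eta$.

Let $x^-_t$ and $x^+_t$ be the extreme points of $\eta[0,t]\cap\R$. Put $V^\pm_t=g_t(x^\pm_t\pm)$ and $I_t=(V^-_t,V^+_t)$. For $0<t<\zeta$ we have $W_t=V_t^\pm$ exactly when $\eta(t)\in\R_\pm$, and otherwise $W_t\in I_t$. For a force point $y$, let $V^y_t=g_t(y)$ until $y$ is swallowed. After that, let it equal $V^+_t$ or $V^-_t$ according to its side. Set
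\[
b_t=\sum_y\frac{\rho_y}{W_t-V^y_t}.
\]

\begin{proposition}\label{prop:local}
The set $(0,\zeta)\setminus\Lambda$ is covered by countably many open stochastic intervals, on each of which $W$ is a semimartingale with $d\langle W\rangle_t=2\,dt$ and drift $b_t\,dt$.
\end{proposition}

We first deduce the theorem. The proposition is proved in the two subsections that follow.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that neither the force points nor $W$ receive an extra push on $\Lambda$.

Let $s<t<\zeta$. Apply the Loewner equation on $[s,t]$ to a point decreasing to $x^+_t$. Since $0<g_s'\le1$ to the right of $x^+_s$, we get
\begin{equation}\label{eq:V}
0\le V^+_t-V^+_s\le x^+_t-x^+_s+\int_s^t\frac{2\,du}{V^+_u-W_u},
\end{equation}
with equality on the right if $x^+_t=x^+_s$. The function $V^+$ is right-continuous, because $x^+$ is right-continuous and $V^+_t\le g_t(x)$ for $x>x^+_t$. It is left-continuous where $x^+$ is locally constant. At any other time, $V^+_t=W_t=\lim_{s\uparrow t}W_s\le V^+_{t-}$. So $V^+$ is continuous.

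The range of $x^+$ is null, so $x^+$ is the sum of its jumps. Apply \eqref{eq:V} between finitely many jump times, use the continuity of $V^+$, and let these times exhaust the jumps. This gives $V^+_t\le\int_0^t2\,du/(V^+_u-W_u)$. The opposite inequality follows from the equality case on the components of the complement of $\Lambda$. The same holds for $V^-$. Thus every $V^y$ satisfies its equation in \eqref{eq:sle}, and $b$ is locally integrable.

Sum the martingale parts of $W$ over the intervals of Proposition \ref{prop:local}, made disjoint. As $\Lambda$ has measure zero, this gives a continuous martingale $\sqrt2B$ with $\langle B\rangle_t=t\wedge\zeta$. We extend $B$ to a Brownian motion. The process $Y_t=W_t-\sqrt2B_t-\int_0^tb_u\,du$ is continuous and locally constant off $\Lambda$. We show that it vanishes.

Fix a rational $s>0$. Let $\tau$ be the first time from $s$ on at which $\eta\in\R_-$, or $\zeta$ if that is earlier. On $[s,\tau)$, the process $R=V^+-W$ vanishes exactly on $\Lambda$, and $R+Y$ is a semimartingale. Choose $\chi_\delta\in C^2$ with $\chi_\delta=0$ on $[0,\delta^2]$, $\chi_\delta'=1$ on $[\delta,\infty)$, and $0\le\chi_\delta''(x)\le2/(x\log(1/\delta))$. For $s\le t<\tau$,
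\[
\chi_\delta(R_t)-\chi_\delta(R_s)=\int_s^t\chi_\delta'(R_u)\,d(R+Y)_u+\int_s^t\chi_\delta''(R_u)\,du .
\]
Indeed, the difference of the two sides is locally constant on $\{R>0\}$ by It\^o's formula, and trivially so on $\{R<\delta^2\}$. Let $\delta\to0$. The last term vanishes because $\int_s^tdu/R_u<\infty$. The first integral tends to the increment of $R+Y$ because $\Lambda$ has measure zero. Hence $Y$ is constant on $[s,\tau)$. The same argument applies with the two sides exchanged, and the interiors of all these intervals cover $(0,\zeta)$. So $Y\equiv0$.

We have shown that \eqref{eq:sle} holds up to $\zeta$. Since $\bar\rho>-2$ on $(a_-,a_+)$ and $\bar\rho=-2$ elsewhere, $\zeta$ is the continuation threshold. This determines the law of $\eta$, and Proposition \ref{prop:simple} gives the remaining assertions.
\end{proof}

\subsection{Properties of the Function $r^f_t$}

In this subsection the path $\eta$ is fixed and $t\in(0,\zeta)\setminus\Lambda$. For $f\in C(A)$, define
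\[
u^f_t(z)=E^z\big[f(\text{endpoint of }Z);\ Z\text{ misses }\eta[0,t]\big].
\]
The function $u^f_t\circ g_t^{-1}$ is harmonic in $\HH$, and its modulus is at most $\|f\|_\infty$ times the harmonic measure of $\R\setminus I_t$. By reflection it equals $\im F^f_t$, where $F^f_t$ is analytic across $I_t$ and real there. For $f=1$, Hopf's lemma gives $(F^1_t)'>0$ on $I_t$. Put
\[
r^f_t=\frac{(F^f_t)'}{(F^1_t)'}\quad\text{on }I_t,\qquad\text{so that}\qquad r^f_t(W_t)=\lim_{z\to\eta(t)}\frac{u^f_t(z)}{u^1_t(z)} .
\]
Ratios of this kind were used for absorbing boundaries in \cite{Z08}. We need three lemmas about them.

The first rests on planarity and the maximum principle, in the spirit of \cite{YY}. We extend $f$ to a bounded continuous function on the plane containing $D$.

\begin{lemma}\label{lem:ratio}
Let $\beta_n\to\beta=\eta[0,t]$, where $\beta_n$ is an initial segment of $\gamma^n$ with positive probability. Then
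\[
E\big[f(\text{endpoint of }\gamma^n)\mid\gamma^n\text{ begins with }\beta_n\big]\longrightarrow r^f_t(W_t).
\]
\end{lemma}

\begin{proof}
Fix $c<r^f_t(W_t)$. It suffices to show that the conditional expectation is at least $c$ for large $n$, since we may then replace $f$ by $-f$. Let $u=u_t^{f-c}$ and
\[
u_n(x)=E^x\big[(f-c)(\text{endpoint of }X^n);\ X^n\text{ misses }\beta_n\big].
\]
The function $u_n$ vanishes on $\beta_n$ and is harmonic for the chain off $\beta_n\cup A_n$. Given that $\gamma^n$ begins with $\beta_n$, the walk after its last visit to the tip is the chain conditioned not to return to $\beta_n$. So it is enough to prove that $u_n\ge0$ at all neighbors of the tip, for large $n$.

By the Schoenflies theorem, $\eta(t)$ has a closed neighborhood $N\subset D$ with topological coordinates in which $N=[-5,5]^2$ and $\beta\cap N=[-5,0]\times\{0\}$. By the choice of $c$, we may take $N$ so small that $u>0$ on $N\setminus\beta$. Lemma \ref{lem:hit} gives $u_n(x_n)\to u(x)$ whenever $x_n\to x\in N$. Hence $u_n-u\to0$ uniformly on the vertices in $N$.

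Suppose that, along a subsequence, $u_n$ is negative at a neighbor of the tip. By the maximum principle, some path $\pi_n$ from that neighbor to $A_n$ has $u_n<0$ at all its vertices. It is disjoint from $\beta_n$, and it stays within $o(1)$ of $\beta$ until it leaves $N$. It therefore contains a simple left-right crossing $\pi_n'$ of the rectangle $[-4,-1]\times[-1,1]$, at height $o(1)$.

Let $Q=[-3,-2]\times[-\frac12,\frac12]$. Since $\beta$ is simple and $\beta_n\to\beta$, the set $\beta_n\cap Q$ is contained in a single subpath of $\beta_n$ inside that rectangle. So it lies entirely on one side of $\pi'_n$. By symmetry, assume that it lies below.

Start the chain from vertices converging to $(-\frac52,-\frac14)$, and let $\tau$ be its exit time from $Q$. Let $\sigma_1$ be its first visit to $\pi_n$. Let $\sigma_j'$ be its first visit to $\beta_n$ after $\sigma_j$, and $\sigma_{j+1}$ its first visit to $\pi_n$ after $\sigma'_j$. Optional stopping between $\sigma_j$ and $\sigma_j'\wedge\tau$ gives
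\[
0\ \ge\ \sum_jE\big[u_n(X^n_{\sigma_j});\,\sigma_j<\tau\big]=E\big[u_n(X^n_\tau);\ \sigma_j<\tau\le\sigma_j'\text{ for some }j\big].
\]
The event on the right occurs whenever the chain exits through the top of $Q$, because it must then cross $\pi_n'$ after its last visit to $\beta_n$. Such an exit has probability bounded below, and $u$ is bounded below by a positive constant on the top of $Q$. In all cases $u_n(X^n_\tau)\ge-o(1)$. The right side is therefore positive for large $n$, a contradiction.
\end{proof}

The second lemma is a form of Hadamard's variational formula; compare \cite{IK}.

\begin{lemma}\label{lem:hadamard}
Fix $t_0\in(0,\zeta)\setminus\Lambda$. For $t$ near $t_0$ and $w$ near $W_{t_0}$, the function $r^f_t(w)$ and its derivatives in $w$ are Lipschitz in $t$, uniformly in $w$. For a.e.\ such $t$,
\begin{equation}\label{eq:pde}
\partial_tr^f_t+(r^f_t)''+2\,\frac{(F^1_t)''}{(F^1_t)'}\,(r^f_t)'=0\qquad\text{at }w=W_t .
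\end{equation}
\end{lemma}

\begin{proof}
Write $F_t=F^f_t$, $v_t=\im F_t$ and $w_0=W_{t_0}$. Choose $\delta>0$ and a short interval $J$ around $t_0$ on which $[w_0-5\delta,w_0+5\delta]\subset I_t$. For $t,t+\varepsilon\in J$, let $L=g_t(\eta(t,t+\varepsilon])$ and $k=g_{t+\varepsilon}\circ g_t^{-1}$. The hull $L$ has half-plane capacity $2\varepsilon$ and shrinks to $W_t$ as $\varepsilon\to0$. If $J$ is short enough, it lies within $\delta$ of $w_0$. By \cite[Proposition 3.46]{La},
\begin{equation}\label{eq:k}
k(z)=z+\frac{2\varepsilon}{z-W_t}+o(\varepsilon),\qquad|z-w_0|\ge2\delta ,
\end{equation}
uniformly in $z$ and $t$.

Consider $g_t(Z)$, started from $z$ and killed when $Z$ hits $\eta[0,t]\cup A$. Let $e(z)$ be its expected imaginary part on first hitting $L$, counted as zero if it is killed first. This does not depend on $f$. On $L$ we have $v_t(z)=(F_t'(W_t)+o(1))\im z$, so the strong Markov property gives
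\begin{equation}\label{eq:markov}
v_{t+\varepsilon}(k(z))=v_t(z)-(F_t'(W_t)+o(1))\,e(z).
\end{equation}
Let $e^*$ be the supremum of $e$ on $|z-w_0|\ge2\delta$, which equals its supremum on the semicircle of radius $2\delta$. Brownian motion from that semicircle, stopped on $\R\cup L$, has expected final imaginary part $\im(z-k(z))\le C\varepsilon$. With probability at least $c>0$, it hits $I_t$ before reaching radius $4\delta$. Hence $e^*\le C\varepsilon+(1-c)e^*$, and $e^*\le C\varepsilon/c$.

Combining \eqref{eq:k} and \eqref{eq:markov}, we obtain on the semicircle $|w-w_0|=3\delta$
\[
v_{t+\varepsilon}(w)-v_t(w)=-2\varepsilon\im\frac{F_t'(w)-F_t'(W_t)}{w-W_t}+F_t'(W_t)\,\varepsilon\,p_{t,\varepsilon}(w)+o(\varepsilon),
\]
where $p_{t,\varepsilon}(w)=-2\im(w-W_t)^{-1}-\varepsilon^{-1}e(k^{-1}(w))$ is uniformly bounded and independent of $f$. The left side and the first term on the right are harmonic in the half-disc and vanish on its diameter. Poisson's formula for the half-disc now gives the Lipschitz bounds. Taking normal derivatives at $W_t$, it also gives
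\[
F'_{t+\varepsilon}(W_t)-F'_t(W_t)=-\varepsilon F_t'''(W_t)+\varepsilon\,q_{t,\varepsilon}F_t'(W_t)+o(\varepsilon),
\]
with $q_{t,\varepsilon}$ independent of $f$. The case $f=1$ shows that $q_{t,\varepsilon}$ has a limit $q_t$ for a.e.\ $t$. Thus $(\partial_t+\partial_w^2-q_t)(F^f_t)'=0$ at $W_t$, both for $f$ and for $1$. Substituting $(F^f_t)'=r^f_t(F^1_t)'$ yields \eqref{eq:pde}.
\end{proof}

The third lemma uses the classical Schwarz--Christoffel solution of oblique derivative problems \cite{TW}. This is where the weights \eqref{eq:weights} enter.

\begin{lemma}\label{lem:explicit}
We have $2(F^1_t)''(W_t)/(F^1_t)'(W_t)=b_t$. Moreover, the continuous linear map $f\mapsto((r^f_t)'(W_t),(r^f_t)''(W_t))$ sends $C(A)$ onto $\R^2$.
\end{lemma}

\begin{proof}
With branches chosen positive on $I_t$, let
\[
\Pi(w)=\prod_{y\le0-}(w-V^y_t)^{\rho_y/2}\prod_{y\ge0+}(V^y_t-w)^{\rho_y/2}.
\]
Let $P$ be either the constant $1$ or $P(w)=\int\psi(x)(x-w)^{-1}dx$, where $\psi$ is real, smooth and compactly supported in $(g_t(a_+),\infty)$. Set $F(w)=\int_{W_t}^w\Pi P$. After coinciding factors are combined, every exponent in $\Pi$ exceeds $-1$, and the exponents sum to $-2$. So $F$ is continuous on $\overline\HH\cup\{\infty\}$, and $\im F=0$ on $\overline{I_t}$.

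By \eqref{eq:weights}, the argument of $\Pi$ at $g_t(x)$ is $\pi/2-\theta(x)$ for $x\in(x_t^+,a_+)$, and $-\pi/2-\theta(x)$ for $x\in(a_-,x_t^-)$. Since $P$ is real at these points, $ie^{i\theta}(F\circ g_t)'$ is real on both intervals. The exponent of $\Pi$ at the image of a jump $x$ in these intervals is $\alpha_x$. Lemma \ref{lem:ito} and optional stopping show that $\im F\circ g_t=u^f_t$, where $f$ is the restriction of $\im F\circ g_t$ to $A$.

Take $P=1$. As $\Pi$ is real on $g_t(A)$, the function $f$ is a constant $c$. It is positive because $\im\Pi>0$ on $(V^+_t,g_t(a_+))$. Hence $(F^1_t)'=\Pi/c$, which proves the first assertion. For the other choices of $P$ we get $r^f_t=cP$. The functions $(x-W_t)^{-2}$ and $(x-W_t)^{-3}$ are linearly independent, so $(P'(W_t),P''(W_t))$ takes every value in $\R^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

Let $M^f_t$ be the right-continuous version of $E[f(\eta(\zeta))\mid\mathcal F_t]$. We first show that a.s.
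\begin{equation}\label{eq:mart}
M^f_t=r^f_t(W_t)\qquad\text{for all }t\in(0,\zeta)\setminus\Lambda .
\end{equation}
Fix $t$, and couple the subsequence so that $\gamma^n\to\eta$ a.s. Let $\beta_n$ be $\gamma^n$ stopped at the first vertex at which the half-plane capacity of $\phi(\gamma^n\cap D)$ reaches $2t$, or at its end. Capacity is continuous under convergence of curves, by the Beurling estimate, and it increases strictly along $\eta$. So $\beta_n\to\eta[0,t\wedge\zeta]$.

Let $\Psi$ be a bounded continuous function on curves which vanishes on those whose tip is not in $D$. Conditioning on $\beta_n$, and then using Lemma \ref{lem:ratio} and bounded convergence, we get
\[
E\big[f(\eta(\zeta))\,\Psi(\eta[0,t\wedge\zeta])\big]=E\big[r^f_t(W_t)\,\Psi(\eta[0,t\wedge\zeta])\big].
\]
This identifies the conditional expectation of $f(\eta(\zeta))$ given $\eta[0,t\wedge\zeta]$ on the event $t\in(0,\zeta)\setminus\Lambda$. By Lemma \ref{lem:hadamard}, $r^f_t(W_t)$ is continuous on this open set of times. Taking right limits along the rationals gives \eqref{eq:mart}.

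Fix a countable dense subset of $C(A)$. By Lemma \ref{lem:explicit}, for each $t\in(0,\zeta)\setminus\Lambda$ it contains $f_1,f_2$ such that the functions $r_i=r^{f_i}_t$ satisfy
\begin{equation}\label{eq:wronskian}
r_1'\ne0\quad\text{and}\quad r_1'r_2''-r_2'r_1''\ne0
\end{equation}
on the closure of a rational interval $E$ with $W_t\in E$ and $\overline E\subset I_t$. If $E$ is small, these conditions persist at nearby times. Thus $(0,\zeta)\setminus\Lambda$ is covered by countably many intervals, each beginning at a rational time and ending when the conditions first fail for a given triple $(f_1,f_2,E)$.

On such an interval $W_t=(r^{f_1}_t)^{-1}(M^{f_1}_t)$. The functions involved are adapted, smooth in space and locally Lipschitz in time, so It\^o's formula shows that $W$ is a semimartingale. Let $C$ be its finite variation part. Apply It\^o's formula to \eqref{eq:mart}, and use \eqref{eq:pde} and Lemma \ref{lem:explicit}. The finite variation terms must vanish, so
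\[
r_i'(W_t)\,(dC_t-b_t\,dt)+r_i''(W_t)\,\big(\tfrac12d\langle W\rangle_t-dt\big)=0,\qquad i=1,2 .
\]
By \eqref{eq:wronskian}, $dC_t=b_t\,dt$ and $d\langle W\rangle_t=2\,dt$. \qed

\section{Proof of Theorem \ref{thm:quadrant}}\label{sec:quadrant}

Only Condition 2 of Definition \ref{def:approx} needs proof, since the rest then follows from Theorem \ref{thm:main}. Invariance principles with the natural time parameter are known for Jackson networks \cite{Re} and in the non-semimartingale range \cite{AtB}. As we ignore time, one short argument covers every $\alpha$.

Away from the vertex, the chain is locally a homogeneous walk in a half-plane. Donsker's theorem, the one-dimensional Skorokhod map and the law of large numbers for the boundary steps give its convergence to RBM until it leaves any annulus centered at $0$. We use this fact throughout.

Fix $\delta\in(0,1)$ and a continuous function $f$. Let $v_n(x)$ and $v(x)$ be the expectations of $f$ at the exit from $\{|z|<\delta\}$, for $X^n$ and for $Z$. We claim that
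\begin{equation}\label{eq:exit}
v_n(x_n)\to v(x)\qquad\text{whenever }x_n\to x,\ |x|<\delta .
\end{equation}
For small $\varepsilon$, let $h(z)$ be the probability that $Z$ reaches radius $\delta$ before radius $\varepsilon$. Let $k(z)$ be the expectation of $f$ at the exit point, restricted to that event. Define $h_n,k_n$ in the same way for $X^n$. Let $m(s)$ and $M(s)$ be the minimum and maximum of $k/h$ on $S\cap\{|z|=s\}$.

For $2\varepsilon\le s<\delta/2$, the strong Markov property shows that $k-m(2s)h\ge0$ on $\varepsilon<|z|\le2s$. Apply the Harnack inequality for the oblique derivative problem \cite{Li} to this function and to $h$. It says that on the arc of radius $s$, the maximum of each is at most $C$ times its minimum, and $C$ is independent of $s$ by scaling. Hence
\[
M(s)-m(s)\le(1-C^{-2})\,(M(2s)-m(2s)).
\]
Iterating gives $M(2\varepsilon)-m(2\varepsilon)\to0$ as $\varepsilon\to0$.

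Consider the maximum of $v_n$ over the vertices of modulus less than $2\varepsilon$ and their neighbors. By the maximum principle, it is attained at a vertex $y_n$ with $|y_n|\to2\varepsilon$. There
\[
v_n(y_n)\le k_n(y_n)+(1-h_n(y_n))\,v_n(y_n),
\]
so $v_n(y_n)\le k_n(y_n)/h_n(y_n)\le M(2\varepsilon)+o(1)$. Likewise the minimum is at least $m(2\varepsilon)-o(1)$. The same reasoning gives $m(2\varepsilon)\le v\le M(2\varepsilon)$ on $|z|\le2\varepsilon$. The Markov property on reaching radius $\varepsilon$ now yields $\limsup_n|v_n(x_n)-v(x)|\le M(2\varepsilon)-m(2\varepsilon)$, which proves \eqref{eq:exit}.

Finally, cut the path at its alternating entrances to $\{|z|\le\delta/2\}$ and exits from $\{|z|<\delta\}$. The curve $Z$ has finitely many pieces. By \eqref{eq:exit} and the Markov property, the pieces of $X^n$ which avoid the vertex converge jointly in law to those of $Z$. The other pieces stay within $\delta+o(1)$ of $0$. Letting $\delta\to0$ proves Condition 2. \qed

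\section{Proof of Theorem \ref{thm:tree}}\label{sec:tree}

\begin{proof}[Proof of Part 1]
We use Wilson's theorem and induction on $j$. Assume, by Skorokhod's representation, that the first $j-1$ branches converge a.s. Let $K_n$ be their union and $K$ its limit. Each limiting branch lies in the trace of an RBM. Hence $K\cap O$ is null and $o^j\notin K$, a.s.

The component $U$ is a Jordan domain with $\partial U\setminus O'\subset K\cup A$. This follows inductively from the way a curve of Theorem \ref{thm:main} divides its domain. Each component is bounded by a subarc of the curve, one subarc of the reflecting boundary, and possibly one subarc of the absorbing boundary.

By Lemma \ref{lem:hit}, the chain stopped on $A_n\cup K_n$ is a planar approximation of $(U,\partial U\setminus O',\theta)$. Theorem \ref{thm:main} gives the conditional limit of the new piece. Its endpoint converges and the earlier branches are simple, so its continuation converges as well.
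\end{proof}

For Part 2 we use the theorem of Lawler, Schramm and Werner \cite[Theorem 1.1 and Section 6]{LSW}. It applies to a centered, translation invariant walk with identity covariance on a planar lattice graph, stopped on leaving a fixed bounded simply connected domain. The reversed loop-erasure of such a walk converges, for smooth domains in our metric, to radial $\SLE_2$ started from harmonic measure.

\begin{lemma}\label{lem:radial}
Assume the hypothesis of Part 2. Let $U\subset D$ be simply connected with locally connected boundary. Suppose that $X^n$, started from $z_n\to z\in U$ and stopped at times $\tau^n$, converges to Brownian motion stopped on leaving $U$. Then its reversed loop-erasure converges to radial $\SLE_2$ in $U$, from harmonic measure to $z$.
\end{lemma}

\begin{proof}
Let $\psi$ map the unit disc conformally onto $U$ with $\psi(0)=z$. It is continuous on the closed disc. Let $\tau_s$ be the exit time from $U_s=\psi(\{|w|<s\})+z_n-z$. Given $\varepsilon>0$, take $s$ close to $1$, then $s'>s$ closer to $1$, and then $n$ large. With probability at least $1-\varepsilon$, the path $X^n[\tau_s,\tau^n]$ has diameter less than $\varepsilon$, and $X^n[\tau_{s'},\tau^n]$ avoids $U_s$.

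On this event, the loop-erasures of $X^n[0,\tau_{s'}]$ and $X^n[0,\tau^n]$ agree until they leave $U_s$. After that, both lie in $X^n[\tau_s,\tau^n]$. They are therefore within distance $\varepsilon$. By the theorem just quoted, the reversal of the first converges to $\psi(s'\beta)$, where $\beta$ is radial $\SLE_2$ in the disc from a uniform point. Let $s'\to1$ and $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Part 2]
Fix $k\ge l$. Run Wilson's algorithm from $o^1,\dots,o^k$ and then from $z^1,\dots,z^m$. Modify it by also stopping each of the last $m$ walks on coming within $\varepsilon_n$ of $O$. Here $\varepsilon_n\to0$ so slowly that, in the absence of earlier branches, these walks converge to Brownian motions stopped on $\partial D$. Apply Part 1, and then Lemmas \ref{lem:hit} and \ref{lem:radial} to each $z^i$ in turn. It follows that the $l+m$ modified branches converge to the law $\mu_k$ of the construction in the theorem.

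The two algorithms agree unless some walk is stopped by the new rule. In the limit, this requires a Brownian motion from $z^i$ to leave its component through a point of $O$ not on the earlier branches. The branches from $o^1,\dots,o^k$ separate the arcs of $O\setminus\{o^1,\dots,o^k\}$ from one another, so only one of these arcs is available to it. Let $\omega_k(z)$ be the largest harmonic measure in $D$, from $z$, of such an arc. If $\nu_n$ is the law of the true branches and $d$ is the Prokhorov distance, we obtain
\[
\limsup_{n\to\infty}d(\nu_n,\mu_k)\le\sum_{i=1}^m\omega_k(z^i).
\]
The right side tends to $0$ as $k\to\infty$, because the points $o^j$ are dense in $O$. The space of curves is complete and separable, so $\nu_n$ and $\mu_k$ converge to a common limit.
\end{proof}

\end{document}
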